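\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pref}{Pref}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\select}{select}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[The Myhill-Nerode Theorem for Generalized Automata]{A Short Proof of the Myhill-Nerode Theorem for Generalized Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized automata, Myhill-Nerode theorem, left quotients, Wheeler automata, FM-index.}

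\begin{abstract}
A generalized automaton reads a whole string on each edge. A regular language can have several smallest deterministic automata of this kind. Cotumaccio [STACS 2024] showed that uniqueness returns, together with the rest of the Myhill-Nerode theorem, if one prescribes both the language $\cL$ and the set $\cW$ of strings that lead from the initial state to some state.

In the first part, we give a short proof of this theorem that assumes no result from automata theory. We define one graph whose vertices are pairs of languages. The portion reachable from $(\cL,\cW)$ is the required automaton, and every competing automaton maps onto it. Each of these two facts rests on a lemma of a few lines.

In the second part, which is independent of the first, we also shorten the proof of the companion theorem on indexing Wheeler generalized automata. The resulting index has the same query time and a slightly better space bound.
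\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Generalized non-deterministic finite automata (GNFAs)} go back to Eilenberg~\cite{eilenberg}. Their edges carry strings, so they may need fewer states than ordinary automata, although they recognize only regular languages. Hashiguchi~\cite{hashiguchi} proved that the least number of states needed for a given language is computable. Giammarresi and Montalbano~\cite{gm} then studied \emph{generalized deterministic finite automata (GDFAs)}, in which no label is empty and, of two edges leaving the same state, neither has a label that is a prefix of the other's. They obtained GDFAs with the fewest states by suppressing states of the minimal DFA. The same approach has recently been taken for suffix-reading automata~\cite{dsa}.

They also observed that a smallest GDFA need not be unique, in contrast with the theorem of Myhill and Nerode~\cite{myhill,nerode}. Figure~\ref{fig:two} shows an instance. The language there is infinite, so a GDFA for it has a cycle. This cycle avoids the initial state, since $c$ occurs only as a first character, and it avoids the final states, since $d$ occurs only as a last character. The initial state is not final, so three states are necessary.

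\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth',semithick,auto,initial text={},
  every state/.style={minimum size=6mm}]
\node[state,initial] (a) at (0,0) {};
\node[state] (b) at (2,0) {};
\node[state,accepting] (c) at (4,0) {};
\draw (a) edge node {$c$} (b) (b) edge[loop above] node {$ab$} (b) (b) edge node {$ad$} (c);
\node[state,initial] (d) at (7,0) {};
\node[state] (e) at (9,0) {};
\node[state,accepting] (f) at (11,0) {};
\draw (d) edge node {$ca$} (e) (e) edge[loop above] node {$ba$} (e) (e) edge node {$d$} (f);
\end{tikzpicture}
\caption{Non-isomorphic smallest GDFAs for $c(ab)^*ad$.}\label{fig:two}
\end{figure}

The two automata stop at different places: the string $c$ leads to a state only on the left. Cotumaccio~\cite{cot} showed that this is the sole obstruction to uniqueness. Call an automaton a \emph{$\cW$-GNFA} (a \emph{$\cW$-GDFA}, if deterministic) when $\cW$ is the set of strings leading from its initial state to some state. His theorem is the following; the remaining terms are defined in Section~\ref{sec:prelim}.

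\begin{thm}[Cotumaccio~\cite{cot}]\label{thm:main}
Suppose that $\cL\cup\{\epsilon\}\subseteq\cW\subseteq\Pref(\cL)$ and that $\cW$ is locally bounded. Then these four conditions are equivalent:
\begin{enumerate}
\item Some $\cW$-GNFA recognizes $\cL$.
\item The relation $\equiv_{\cL,\cW}$ has finitely many classes.
\item $\cL$ is a union of classes of some right-invariant equivalence relation on $\cW$ with finitely many classes.
\item Some $\cW$-GDFA recognizes $\cL$.
\end{enumerate}
When they hold, the $\cW$-GDFA for $\cL$ with the fewest states is unique up to isomorphism. Its states are the classes $[\alpha]$ of $\equiv_{\cL,\cW}$, with $[\epsilon]$ initial and the classes inside $\cL$ final, and its edges are $([\alpha],[\alpha\rho],\rho)$ for $\alpha\in\cW$ and $\rho\in\Min(\alpha^{-1}\cW)$.
\end{thm}

The only earlier proof we know of is that of~\cite{cot}, which works with equivalence relations and passes through five lemmas. The relation ``reach the same set of states'' can fail to be right-invariant in a GNFA, so that proof develops right-invariant refinements, as well as a local criterion for right-invariance. It then builds an automaton from an arbitrary relation as in~(3), checks that the construction is well defined and correct, and shows that every GDFA is isomorphic to the automaton built from its own relation.

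Our proof attaches no relation to an automaton and builds no automaton from a relation. Instead, we describe a state by a pair of languages: the strings leading from it to a final state, and the strings leading from it to any state. In a GDFA this pair determines the outgoing labels and the pairs of the successors. Hence all GDFAs map into one fixed graph of pairs, and existence and uniqueness can both be read off that graph. The argument occupies Section~\ref{sec:mn}. It uses neither the classical Myhill-Nerode theorem nor a conversion to ordinary automata.

The ingredients have precedents. Using left quotients as states is classical~\cite{brzozowski,eilenberg}, and mapping every automaton into a single automaton of all languages is the coalgebraic view of minimization~\cite{rutten}. The rule that selects the edge labels, and the observation that every GDFA obeys it, are from~\cite{cot}. Our contribution is to combine these ideas, through pairs of languages, into a much shorter proof.

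The second result of~\cite{cot} extends the FM-index~\cite{fm} and its version for Wheeler graphs~\cite{gms} to GDFAs. It concerns the \emph{String Matching in Labeled Graphs (SMLG)} problem, which asks for the states at which an occurrence of a pattern ends. Write $\sigma$ for the alphabet size, $e$ for the number of edges, and $\mathfrak{e}$ for the sum of the label lengths.

\begin{thm}\label{thm:index}
A Wheeler GDFA $\cA$ with labels of length at most $r=O(1)$ and with $\sigma\le\mathfrak{e}^{O(1)}$ has an encoding in $\mathfrak{e}\log\sigma+O(e)$ bits that, for any pattern $\alpha$ of length $m$, solves the SMLG problem and decides whether $\cA$ recognizes $\alpha$ in $O(m\log\log\sigma)$ time.
\end{thm}

In~\cite{cot} this is proved with $\mathfrak{e}\log\sigma\,(1+o(1))+O(e)$ bits. That proof, like its extension to $\epsilon$-transitions~\cite{coteps}, locates the answer by two different recurrences, one of which counts the states preceding the answer. In Section~\ref{sec:index} we maintain only the answer, by one recurrence on one sorted list of edges per label length. The use of state intervals comes from~\cite{gms,cot}, and storing (label, source) pairs in a dictionary comes from Belazzougui's representation of the Aho-Corasick automaton~\cite{bel}.

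\section{Preliminaries}\label{sec:prelim}

Fix a finite alphabet $\Sigma$. We write $\epsilon$ for the empty string and $\Pref(X)$ for the set of prefixes of strings in $X\subseteq\Sigma^*$. The \emph{left quotient} of $X$ by $\alpha$ is $\alpha^{-1}X=\{\phi\mid\alpha\phi\in X\}$. Thus
\[
\beta^{-1}(\alpha^{-1}X)=(\alpha\beta)^{-1}X,\qquad
\epsilon\in\alpha^{-1}X\iff\alpha\in X.
\]
For pairs we put $\alpha^{-1}(X,Y)=(\alpha^{-1}X,\alpha^{-1}Y)$.

Let $\Min(Y)$ consist of the nonempty strings of $Y$ that have no nonempty strict prefix in $Y$. A set $\cW$ is \emph{locally bounded} if $\Min(\alpha^{-1}\cW)$ is finite for all $\alpha\in\cW$. (In~\cite{cot} this set is written $\mathcal{K}(\cW_\alpha)$.)

\begin{defi}\label{def:gnfa}
A \emph{GNFA} $\cA=(Q,E,s,F)$ has a finite set $Q$ of states, a finite set $E\subseteq Q\times Q\times\Sigma^*$ of edges (source, target, label), an initial state $s$, and a set $F$ of final states. Every state must lie on a path from $s$ to $F$. It is a \emph{GDFA} if all labels are nonempty and, for any two distinct edges with the same source, neither label is a prefix of the other.
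\end{defi}

Paths may be empty and may repeat states. A path \emph{spells} the concatenation of its labels. For a state $u$, let $I_u$, $L_u$ and $W_u$ be the sets of strings spelled, respectively, by the paths from $s$ to $u$, by the paths from $u$ to $F$, and by all paths from $u$. So $\cA$ is a $\cW$-GNFA recognizing $\cL$ exactly when $(L_s,W_s)=(\cL,\cW)$. An \emph{isomorphism} is a bijection of states under which initial states, final states and labeled edges correspond.

\begin{defi}\label{def:rel}
Let $\cL\subseteq\cW\subseteq\Sigma^*$. An equivalence relation $\sim$ on $\cW$ is \emph{right-invariant} if $\alpha\sim\beta$ implies that $\alpha^{-1}\cW=\beta^{-1}\cW$ and that $\alpha\phi\sim\beta\phi$ for all $\phi\in\alpha^{-1}\cW$. The \emph{Myhill-Nerode equivalence} $\equiv_{\cL,\cW}$ relates $\alpha,\beta\in\cW$ if $\alpha^{-1}\cW=\beta^{-1}\cW$ and $\alpha\phi\in\cL\Leftrightarrow\beta\phi\in\cL$ for all $\phi\in\alpha^{-1}\cW$.
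\end{defi}

These are the definitions of~\cite{cot}, written with quotients. Since $\cL\subseteq\cW$, the second one says
\begin{equation}\label{eq:mn}
\alpha\equiv_{\cL,\cW}\beta\iff\alpha^{-1}(\cL,\cW)=\beta^{-1}(\cL,\cW).\tag{$*$}
\end{equation}

\section{Pairs of Languages: The Myhill-Nerode Theorem}\label{sec:mn}

We start with the graph, which depends only on $\Sigma$.

\begin{defi}
The vertices of $\cU$ are the pairs $P=(X,Y)$ of subsets of $\Sigma^*$ with $\epsilon\in Y$. The vertex $P$ is \emph{final} if $\epsilon\in X$. It has one outgoing edge $(P,\rho^{-1}P,\rho)$ for each $\rho\in\Min(Y)$.
\end{defi}

The target $\rho^{-1}P$ is a vertex because $\rho\in Y$. By the definition of $\Min$, the edges of $\cU$ satisfy the determinism condition of Definition~\ref{def:gnfa}. Our first lemma describes the paths of $\cU$, and will give existence.

\begin{lem}\label{lem:paths}
Let $P=(X,Y)$ be a vertex of $\cU$. Some path from $P$ spells $\alpha$ if and only if $\alpha\in Y$, and any such path ends at $\alpha^{-1}P$.
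\end{lem}

\begin{proof}
Following an edge labeled $\rho$ applies $\rho^{-1}$, so a path spelling $\alpha$ ends at $\alpha^{-1}P$. This is a vertex, hence $\alpha\in Y$. Conversely, let $\alpha\in Y$ and use induction on $|\alpha|$. If $\alpha=\epsilon$, take the empty path. Otherwise write $\alpha=\rho\phi$, where $\rho$ is the shortest nonempty prefix of $\alpha$ in $Y$. Then $\rho\in\Min(Y)$ labels an edge from $P$ to $\rho^{-1}P$, and $\phi\in\rho^{-1}Y$ is spelled from there by induction.
\end{proof}

Our second lemma maps every GDFA into $\cU$, and will give uniqueness.

\begin{lem}\label{lem:map}
Let $(Q,E,s,F)$ be a GDFA, and put $h(u)=(L_u,W_u)$ for $u\in Q$. Then $h(u)$ is a vertex of $\cU$, it is final if and only if $u\in F$, and its outgoing edges are exactly the triples $(h(u),h(v),\rho)$ with $(u,v,\rho)\in E$.
\end{lem}

\begin{proof}
The empty path, and no other, spells $\epsilon$. This gives the first two claims.

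The labels leaving $u$ are nonempty strings of $W_u$, every nonempty string of $W_u$ begins with one of them, and none is a prefix of another. So these labels form the set $\Min(W_u)$. Now let $(u,v,\rho)\in E$. If a path from $u$ spells $\rho\phi$, then its first label and $\rho$ are both prefixes of $\rho\phi$, so one is a prefix of the other. By determinism, its first edge is $(u,v,\rho)$. The paths from $u$ spelling $\rho\phi$ therefore consist of this edge followed by an arbitrary path from $v$ spelling $\phi$. Hence $\rho^{-1}h(u)=h(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $P_0=(\cL,\cW)$. It is a vertex of $\cU$ because $\epsilon\in\cW$.

\smallskip
$(4)\Rightarrow(1)$. A GDFA is a GNFA.

\smallskip
$(1)\Rightarrow(2)$. Take a $\cW$-GNFA for $\cL$, and let $S$ consist of $\epsilon$ and the suffixes of its labels. Put $C(\alpha)=\{(\tau,v)\in S\times Q\mid\alpha\tau\in I_v\}$. Cut a path from $s$ spelling $\alpha\phi$ at the first state by which all of $\alpha$ has been read. The part before the cut spells $\alpha\tau$ for some $\tau\in S$. This proves $\subseteq$ in
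\[
\alpha^{-1}\cL=\bigcup_{(\tau,v)\in C(\alpha)}\tau L_v,\qquad
\alpha^{-1}\cW=\bigcup_{(\tau,v)\in C(\alpha)}\tau W_v,
\]
and concatenating paths proves $\supseteq$. So $\alpha^{-1}P_0$ is determined by a subset of the finite set $S\times Q$, and (2) follows from~\eqref{eq:mn}.

\smallskip
$(2)\Leftrightarrow(3)$. By~\eqref{eq:mn}, the relation $\equiv_{\cL,\cW}$ is right-invariant (apply $\phi^{-1}$ to both pairs), and $\cL$ is a union of its classes (look for $\epsilon$ in the first components). By Definition~\ref{def:rel}, every equivalence relation with these two properties refines $\equiv_{\cL,\cW}$, and so has at least as many classes.

\smallskip
$(2)\Rightarrow(4)$. Let $\cM$ be the part of $\cU$ reachable from $P_0$, with initial state $P_0$. By Lemma~\ref{lem:paths}, its states are the pairs $\alpha^{-1}P_0$ with $\alpha\in\cW$. There are finitely many by~(2) and~\eqref{eq:mn}, and each has finitely many outgoing edges because $\cW$ is locally bounded. By the same lemma, the paths from $P_0$ spell exactly $\cW$, and those ending at final states spell exactly $\cW\cap\cL=\cL$. Lastly, given $\alpha\in\cW\subseteq\Pref(\cL)$, choose $\phi$ with $\alpha\phi\in\cL$. Then $\phi\in\alpha^{-1}\cW$, so the lemma gives a path from $\alpha^{-1}P_0$ to the final state $(\alpha\phi)^{-1}P_0$. Thus $\cM$ is a $\cW$-GDFA recognizing $\cL$.

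\smallskip
\emph{Minimality and uniqueness.} Let $\cA=(Q,E,s,F)$ be any $\cW$-GDFA recognizing $\cL$, so that $h(s)=P_0$. By Lemma~\ref{lem:map}, $h$ sends paths to paths and no edge of $\cU$ leaves $h(Q)$. As all of $Q$ is reachable from $s$, the set $h(Q)$ is exactly the state set of $\cM$. So $\cA$ has at least as many states as $\cM$. If it has equally many, then $h$ is a bijection, and Lemma~\ref{lem:map} says that it is an isomorphism. Renaming $\alpha^{-1}P_0$ as $[\alpha]$, which~\eqref{eq:mn} allows, turns $\cM$ into the automaton in the statement.
\end{proof}

\begin{rem}
Both components of the pair are needed. Take $\cL=\{acc,bcc\}$ and $\cW=\cL\cup\{\epsilon,a,b,ac\}$. Then $a^{-1}\cL=b^{-1}\cL$, yet a $\cW$-GDFA must continue with an edge $c$ after $a$, and with an edge $cc$ after $b$. On the other hand, for $\cL=(aa)^*$ and $\cW=a^*$ the quotients $\alpha^{-1}\cW$ with $\alpha\in\cW$ all coincide, yet two states are required.
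\end{rem}

\section{Sorted Edges: Pattern Matching and Compression}\label{sec:index}

We turn to Theorem~\ref{thm:index}. Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Definitions}

As in~\cite{cot}, we use the word RAM with words of logarithmic size, and $\Sigma=\{0,\dots,\sigma-1\}$. Logarithms are binary, and $\log\log x$ stands for $\log\log\max\{x,4\}$. An \emph{interval} is a possibly empty set $[x,y)=\{x,\dots,y-1\}$, represented by its endpoints. Write $\beta\prec\gamma$ if the reversal of $\beta$ is lexicographically smaller than that of $\gamma$.

\begin{defi}[\cite{cot}]
A GDFA is \emph{Wheeler} if its states can be numbered $0,\dots,n-1$ so that $\beta\prec\gamma$ whenever $\beta\in I_u$, $\gamma\in I_v$ and $u<v$. The \emph{SMLG problem} asks, given $\alpha$, for the set $G(\alpha)$ of states $u$ such that some string of $I_u$ has suffix $\alpha$.
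\end{defi}

Fix $\cA$ as in Theorem~\ref{thm:index}, and identify its states with their numbers. The sets $I_u$ are nonempty and pairwise disjoint, and $s=0$ because $\epsilon\in I_s$. We may assume $e\ge1$. Then $n\le e+1$ and $\log\sigma=O(\log(re))$ are both $O(e)$, and integers up to $n\sigma^r$ fit in $O(1)$ words.

\subsection{Dictionaries}

For a set of integers, $\rank(x)$ is the number of its elements smaller than $x$, and $\select(j)$ is its $j$-th smallest element. We use one external result, a general-purpose dictionary that is also used in~\cite{cot}.

\begin{thm}[Feigenblat, Porat and Shiftan {\cite[Theorem 4.1]{fps}}]\label{thm:dict}
A set of $t\ge1$ integers in $[0,U)$ can be stored in $t\log(U/t)+O(t)$ bits, with $\rank$ and $\select$ in $O(\log\log(U/t))$ time.
\end{thm}

\begin{cor}\label{cor:dict}
For integers $p,b\ge1$, a set of $t\ge0$ integers in $[0,pb)$ can be stored in $t\log b+O(t+p+\log b)$ bits, with $\rank(x)$ for $0\le x\le pb$ and $\select$ in $O(\log\log b)$ time.
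\end{cor}

\begin{proof}
Add the $d=\lceil p/b\rceil\le p$ elements $pb,\dots,pb+d-1$, which change no answer. Apply Theorem~\ref{thm:dict} with $U=2pb$ to the resulting $t'=t+d$ elements. The time bound follows from $U/t'\le2b^2$. For the space,
\[
t'\log(U/t')=t\log b+d\log b+t'+t'\log(p/t')\le t\log b+(p+\log b)+t'+p.\qedhere
\]
\end{proof}

\subsection{The index of a Wheeler GDFA}

For $1\le i\le r$, let $E_i$ be the set of edges whose label has length $i$, and let $e_i=|E_i|$. Put $\psi(a_1\cdots a_i)=\sum_{j=1}^i a_j\sigma^{j-1}$. On strings of equal length, $\psi$ is strictly increasing with respect to $\prec$. Give the edge $(u,v,\rho)\in E_i$ the \emph{key}
\[
n\,\psi(\rho)+u\in[0,n\sigma^i).
\]
By determinism, the keys in $E_i$ are distinct. The next lemma isolates the two order properties that we need; both appear, in other forms, in~\cite{cot}.

\begin{lem}\label{lem:order}
Each set $G(\alpha)$ is an interval. If $E_i$ is listed by increasing key, then its targets $v_1,\dots,v_{e_i}$ are nondecreasing.
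\end{lem}

\begin{proof}
Let $u<v<w$ with $u,w\in G(\alpha)$. A string of $I_v$ lies, in the order $\prec$, between two strings with suffix $\alpha$, so it has suffix $\alpha$ too. Hence $v\in G(\alpha)$.

Let $(u,v,\rho)$ precede $(u',v',\rho')$ in $E_i$, and pick $\beta\in I_u$ and $\beta'\in I_{u'}$. Either $\rho\prec\rho'$, or $\rho=\rho'$ and $u<u'$. As $|\rho|=|\rho'|$, both cases give $\beta\rho\prec\beta'\rho'$. These strings lie in $I_v$ and $I_{v'}$, so $v\le v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
\emph{Step 1: the encoding.} Mark the final states in an array of $n$ bits. For each $i$, store two sets by Corollary~\ref{cor:dict}:
\begin{itemize}
\item the keys of $E_i$, with $(p,b)=(n,\sigma^i)$;
\item the strictly increasing numbers $v_j+j$ for $1\le j\le e_i$, with $(p,b)=(n+e_i,1)$.
\end{itemize}
A $\select$ on the first set gives the source and label of the $j$-th edge of $E_i$, and a $\select$ on the second gives its target $v_j$. So this encodes $\cA$, and the number of bits is
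\[
n+\sum_{i=1}^r\bigl(i\,e_i\log\sigma+O(e_i+n+i\log\sigma)\bigr)=\mathfrak{e}\log\sigma+O(e).
\]
The edges of $E_i$ with keys in $[x,y)$ occupy positions $\rank(x)+1,\dots,\rank(y)$ of the list. If there are any, then by Lemma~\ref{lem:order} the first has the least target and the last has the greatest. We can thus find both extreme targets, or learn that there is no such edge, in $O(\log\log\sigma)$ time.

\smallskip
\emph{Step 2: the SMLG problem.} Let $\alpha=a_1\cdots a_m$ and $G_k=G(a_1\cdots a_k)$, so that $G_0=[0,n)$. Let $k\ge1$. By considering the last edge of a path from $s$, we see that $G_k$ is the set of targets of the following edges of $E_i$, for $1\le i\le r$.
\begin{itemize}
\item[(a)] If $i\le k$: the edges with label $\rho=a_{k-i+1}\cdots a_k$ and source in $G_{k-i}$. Writing $G_{k-i}=[x,y)$, these are the edges with keys in $[\,n\psi(\rho)+x,\ n\psi(\rho)+y\,)$.
\item[(b)] If $i>k$: the edges whose label has suffix $a_1\cdots a_k$. Writing $z=\psi(a_1\cdots a_k)$, these are the edges with keys in $[\,n\sigma^{i-k}z,\ n\sigma^{i-k}(z+1)\,)$.
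\end{itemize}
For each $i$, Step 1 yields the extreme targets of these edges. Since $G_k$ is an interval, it extends from the least of the targets found to the greatest, and it is empty if none is found. We compute $G_1,\dots,G_m$ in turn, continuing past empty sets, in $O(\log\log\sigma)$ time each. The answer is $G_m$.

\smallskip
\emph{Step 3: recognition.} Let $J_k=\{u\mid a_1\cdots a_k\in I_u\}$. This set has at most one element, so it is an interval. We have $J_0=\{0\}$, and for $k\ge1$ the set $J_k$ consists of the targets in case~(a), with $J_{k-i}$ in place of $G_{k-i}$. So the same procedure without case~(b) computes $J_m$. Finally, $\cA$ recognizes $\alpha$ exactly when $J_m$ contains a marked state.
\end{proof}

\section{Conclusions and Future Work}

Theorem~\ref{thm:main} comes down to the fact that the pair $(L_u,W_u)$ of a state in a GDFA determines its outgoing labels and the pairs of its successors. Theorem~\ref{thm:index} comes down to the fact that sorting edges of equal label length by label and source also sorts them by target.

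We have treated indexing only for deterministic automata with bounded labels. It would be useful to know whether the sorted edge lists also simplify the index for automata with $\epsilon$-transitions~\cite{coteps}, and whether they can be adapted to labels too long to fit in a constant number of words.

\end{document}
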